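# Instability of degenerate bound states of arbitrary Morse index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohta proved two instability theorems for bound states of abstract nonlinear Schrödinger equations. Both assume that the constrained Hessian is coercive on a hyperplane. We assume only coercivity in finite codimension. We extend his borderline theorem to arbitrary Morse index, under a nondegeneracy condition on Krein forms, and to kernels of higher dimension. We also treat degeneracy of any order, including infinite order, and obtain a necessary and sufficient condition for stability. Finally, we show that spectral instability implies nonlinear instability for every $C^2$ energy in this class.

## 1. Known results and what is new

Let $n$ be the Morse index and $N$ the kernel of the Hessian of the energy at a bound state, at fixed charge and modulo symmetry. Ohta [O] proved instability in two cases:

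* **Theorem 1 of [O]:** $E\in C^2$, $n=1$ and $N=0$.
* **Theorem 2 of [O], the borderline case:** $E\in C^3$, $n=0$, $\dim N=1$, and the cubic term of the constrained energy does not vanish on $N$.

**The borderline case.** Consider a branch of bound states with action $d(\omega)$ and $d''(\omega_0)=0$. Comech and Pelinovsky [CP] proved instability when $d''\le0$ on one side of $\omega_0$, under higher regularity assumptions.

The strongest later abstract result I know is Maeda's [M]. He proves instability if $d(\omega_0+\lambda)-d(\omega_0)-\lambda d'(\omega_0)$ is negative on one side of $0$ and comparable to $\lambda(d'(\omega_0+\lambda)-d'(\omega_0))$. He also needs a $C^3$ branch and an orthogonality condition along it. Kairzhan and Pelinovsky [KP] treated a kernel of higher dimension in one model, the half-soliton on a star graph.

All these results have $n=0$. For finite-dimensional analogues see [So, KF].

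**Higher index.** A nondegenerate state of odd index has an unstable eigenvalue [GSS2], and [LZ] gives a general linear theory. The step to nonlinear instability, raised in [O, Remark 4], has required more structure:

* Strichartz estimates and a Hölder condition for NLS [GO];
* superlinear power bounds on the remainder for KdV-type equations [JLL];
* smoothness in a scale of spaces [SZ];
* the second-order form $u_{tt}+\mathbb Lu=\mathcal N(u)$ with $\mathbb L$ invertible [LW].

**New results.**

* **Theorem B**, the main result, extends Ohta's Theorem 2 to every finite $n$, to Jordan blocks at $0$ of any length, and to kernels of any finite dimension. To my knowledge it is the first abstract borderline theorem for PDEs that allows modes of negative energy.
* **Theorem C** allows any order of degeneracy, again for every finite $n$. For $E\in C^3$ it removes Maeda's comparability and orthogonality conditions and needs no branch. If $n=0$ and $\dim N=1$, an isolated bound state is stable if and only if it is a strict local minimizer.
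* **Theorem A** shows that spectral instability implies nonlinear instability, with the sharp rate, assuming only $E\in C^2$. It extends Ohta's Theorem 1 from $n=1$ to every odd $n$.

**Limitations.** For $n\ge2$, Theorems B and C need a condition on the nonzero imaginary eigenvalues, which I have not removed. Theorem C assumes $E\in C^3$, as Ohta does, whereas [M] is stated for $E\in C^2$. Equations of KdV type on the line are not covered.

## 2. Setting and statements

Let $X$ be a real Hilbert space. Let $\Omega$ be a bounded skew form that is nondegenerate: $\Omega(u,\cdot)=0$ implies $u=0$. Let $E\in C^2(X,\mathbb R)$.

Let $T(s)$, $s\in\mathbb R^m$, $m\ge0$, be a strongly continuous unitary group preserving $\Omega$ and $E$, with generators $G_j$. Assume that each $\Omega(G_ju,\xi)$ extends to a bounded symmetric form $B_j(u,\xi)$. The charges are $Q_j(u)=\frac12B_j(u,u)$.

A *solution* is a continuous curve in $X$ that conserves $E$ and $Q$ and satisfies
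$$\tfrac{d}{dt}\Omega(u(t),\xi)=E'(u(t))\xi\qquad(\xi\in X).$$

Let $\phi\in\bigcap_jD(G_j)$ be a critical point of $S=E-\omega\cdot Q$, with orbit $\mathcal O=\{T(s)\phi\}$. We assume the following.

* The vectors $G_j\phi$ are linearly independent.
* For each $\rho>0$, the set $\{T(s)\phi:|s|<\rho\}$ is a neighbourhood of $\phi$ in $\mathcal O$.
* Each $u_0$ near $\phi$ has a solution that either exists for all $t\ge0$ or leaves a fixed tube around $\mathcal O$.

Uniqueness and continuous dependence are not needed. We call $\phi$ *stable* if, for each $\varepsilon>0$, all solutions starting close enough to $\phi$ stay within distance $\varepsilon$ of $\mathcal O$.

### The reduced energy

Invariance of $Q$ gives $\Omega(G_i\phi,G_j\phi)=0$. Choose $\chi_j$ with $\Omega(G_i\phi,\chi_j)=\delta_{ij}$. By adding combinations of the $G_i\phi$, arrange that $\Omega(\chi_i,\chi_j)=0$. Let $Y$ be the $\Omega$-orthogonal complement of all the $G_j\phi$ and $\chi_j$. Then $\Omega$ is nondegenerate on $Y$, and $\ker Q'(\phi)=Y\oplus\operatorname{span}\{G_j\phi\}$.

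For small $(v,c)\in Y\times\mathbb R^m$, the implicit function theorem gives analytic functions $a_j=O(|c|+\|v\|^2)$ such that
$$\Phi(v,c)=\phi+v+\sum_j a_j(v,c)\chi_j\quad\text{satisfies}\quad Q(\Phi(v,c))=Q(\phi)+c.$$
Put
$$h(v)=E(\Phi(v,0))-E(\phi),\qquad L=h''(0)=S''(\phi)|_{Y\times Y}.$$
Then $h'(0)=0$. Our standing assumption is:

**(F)** $L$ is coercive on a closed subspace of finite codimension.

Let $n$ be the Morse index of $L$ and $N$ its kernel. Define the linearized generator $A$, on its natural domain, by $\Omega(Av,\cdot)=L(v,\cdot)$. Its generalized kernel $Y_g$ is finite dimensional (§3). Let $\sigma$ be the supremum of the positive real parts of eigenvalues of $A$, with $\sigma=0$ if there are none.

If $E\in C^3$ and $\psi\in N$, then $S''(\phi)\psi=\sum_j\mu_jQ_j'(\phi)$ for some numbers $\mu_j$. The chain rule gives the cubic form
$$\Gamma(\psi):=h'''(0)(\psi,\psi,\psi)=S'''(\phi)(\psi,\psi,\psi)-3\sum_j\mu_jB_j(\psi,\psi).$$

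**Ohta's setting** is the case $m=1$, $G=J$, $\Omega(u,v)=(J^{-1}u,v)_H$. With $\chi=-J^2\phi/\|J\phi\|_H^2$ we get
$$Y=\{v:(v,\phi)_H=(v,J\phi)_H=0\}.$$
His (A3) says that $L$ is coercive on a hyperplane of $Y$. Together with (A2a) it forces $n=1$ and $N=0$. Together with (A2b) it forces $n=0$, $N=\mathbb R\psi$ and $\Gamma(\psi)\ne0$.

### Results

**Theorem A.** *Let $E\in C^2$.*

1. *If $0<\gamma<\sigma$, there are $c,\varepsilon>0$ and data $u_\delta(0)=\phi+O(\delta)$ of charge $Q(\phi)$ such that $\operatorname{dist}(u_\delta(t),\mathcal O)\ge c\delta e^{\gamma t}$ until this distance reaches $\varepsilon$. In particular, $\sigma>0$ implies instability.*
2. *If $\gamma>\sigma$, there are $C,\varepsilon>0$ such that solutions of charge $Q(\phi)$ starting near $\phi$ satisfy $\operatorname{dist}(u(t),\mathcal O)\le Ce^{\gamma t}\operatorname{dist}(u(0),\mathcal O)$ until this distance reaches $\varepsilon$.*
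3. *If $N=0$ and $n$ is odd, then $\sigma>0$, so $\phi$ is unstable.*

The *Krein form* of an eigenvalue is the Hermitian form $L(\zeta,\bar\zeta)$ on its eigenspace. We use two conditions on the eigenvalues of $A$ in $i\mathbb R\setminus\{0\}$.

**(K)** Each has a nondegenerate Krein form.

**(K+)** Each either has a positive definite Krein form, or is isolated in the spectrum and has a negative definite Krein form.

Both conditions hold automatically when $n\le1$ (Lemma 2). Condition (K) permits embedded eigenvalues and indefinite Krein forms.

**Theorem B.** *Let $E\in C^3$ and assume (K). Suppose that some $\psi\in N$ satisfies*
$$\Omega(\psi,N)=0,\qquad \Gamma(\psi)\neq0. \tag{1}$$
*Suppose also that either (a) $\dim N=1$, or (b) $L$ is semidefinite on $Y_g$. Then $\phi$ is unstable.*

*More precisely, put $\ell=\dim Y_g$ in case (a) and $\ell=2$ in case (b). There are data $\phi+O(\delta)$ of charge $Q(\phi)$ whose solutions leave a fixed tube around $\mathcal O$ within time $O(\delta^{-1/\ell})$.*

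In case (a), the first condition in (1) is automatic. If $n=0$, then (K) and (b) hold, so **(1) alone implies instability, whatever the dimension of the kernel**. Section 8 shows that the first condition in (1) cannot be dropped.

Now let $E\in C^3$ and $N=\mathbb R\psi$, and let $Z$ be a closed complement of $N$ in $Y$. By (F), $L$ is invertible on $Z$. Hence there is a unique small $C^2$ curve $g(q)\in q\psi+Z$ with $h'(g(q))|_Z=0$, and $g'(0)=\psi$. Put
$$V(q)=h(g(q)).$$
Since $V'(q)=h'(g(q))\psi$, the function $V$ is $C^3$, with $V'(0)=V''(0)=0$ and $V'''(0)=\Gamma(\psi)$.

When $\dim Y_g=2$, choose $e$ with $Ae=\psi$, scale so that $\kappa:=L(e,e)=\Omega(\psi,e)=\pm1$, and take $Z=\{z\in Y:\Omega(z,e)=0\}$.

**Theorem C.** *Let $E\in C^3$ and $\dim N=1$.*

1. *Assume $\dim Y_g=2$ and (K+). If $\kappa qV'(q)\le0$ on a one-sided neighbourhood of $0$, then $\phi$ is unstable.*
2. *Let $n=0$. Then $\dim Y_g=2$, $\kappa=1$ and (K+) holds. If $V$ takes positive values arbitrarily close to $0$ on both sides, then $\phi$ is stable.*
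3. *Let $n=0$. Suppose that $0$ is an isolated critical point of $h$, or that $E$ is analytic. Then $\phi$ is stable if and only if $0$ is a strict local minimum of $h$.*

**Corollary D.** *Let $m=1$ and $E\in C^3$. Let $\phi_\omega$ be a $C^1$ branch of bound states through $\phi=\phi_{\omega_0}$, and put $d(\omega)=(E-\omega Q)(\phi_\omega)$. Assume $\ker S''(\phi)=\mathbb RG\phi$ and $d''(\omega_0)=0$.*

1. *If $d'''(\omega_0)$ exists and is nonzero, and (K) holds, then $\phi$ is unstable. Condition (K) is automatic if $S''(\phi)$ has Morse index at most two.*
2. *Let $S''(\phi)$ have Morse index one, and put $D(\omega)=(\omega-\omega_0)(d'(\omega)-d'(\omega_0))$. Then $\phi$ is unstable if $D\le0$ on a one-sided neighbourhood of $\omega_0$. It is stable if $D>0$ on a punctured neighbourhood.*

The conditions on $d$ in [CP] and in [M] each imply $D\le0$ on one side.

## 3. Preliminaries

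### Reduction

**Lemma 1.** *There is $r_0>0$ with the following properties.*

1. *Each $u$ near $\phi$ equals $T(\theta)\Phi(v,c)$ with $|\theta|+\|v\|+|c|\le C\|u-\phi\|$.*
2. *For $\|v\|\le r_0$, the distance from $\Phi(v,0)$ to $\mathcal O$ is comparable to $\|v\|$.*
3. *A solution starting at $T(\theta_0)\Phi(v_0,c)$, with $\|v_0\|,|c|<r_0$, has the form $T(\theta(t))\Phi(v(t),c)$, with $v$ continuous, until $\|v\|$ reaches $r_0$. If $c=0$, then $h(v(t))$ is constant and*
$$\tfrac d{dt}\Omega(v,\xi)=h'(v)\xi\qquad(\xi\in Y).\tag{2}$$

*Proof.* For each $\xi\in X$, the function $\Omega(T(-\theta)u,\xi)=\Omega(u,T(\theta)\xi)$ is $C^1$ in $(\theta,u)$. Its $\theta_i$-derivative is $-B_i(T(-\theta)u,\xi)$: this holds for $u\in D(G_i)$, and its integrated form extends by density.

The equations $\Omega(T(-\theta)u-\phi,\chi_j)=0$ say that $\tilde u=T(-\theta)u$ lies in $\phi+Y+\operatorname{span}\{\chi_j\}$. Their $\theta$-Jacobian at $(0,\phi)$ is $-I$. The implicit function theorem gives part 1.

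The upper bound in part 2 is clear. If the lower bound failed, there would be nonzero $v_k\to0$ and $s_k$ with $\Phi(v_k,0)-T(s_k)\phi=o(\|v_k\|)$. By our assumption on $\mathcal O$ we may take $s_k\to0$. Then
$$v_k-\sum_js_{k,j}G_j\phi=o(\|v_k\|+|s_k|),$$
which is impossible because $Y\oplus\operatorname{span}\{G_j\phi\}$ is a direct sum.

Along a solution, $\Omega(T(-\theta)u(t),\xi)$ is $C^1$ in $(t,\theta)$. So the same equations define a $C^1$ function $\theta(t)$. Its derivative is bounded while $\tilde u$ is near $\phi$, so it continues as claimed. We have
$$\tfrac d{dt}\Omega(\tilde u,\xi')=E'(\tilde u)\xi'-\sum_j\dot\theta_j\,Q_j'(\tilde u)\xi'\qquad(\xi'\in X).$$
Let $c=0$, fix $t_0$, and take $\xi'=\partial_v\Phi(v(t_0),0)\xi$. The choice of the $\chi_j$ gives $\Omega(\tilde u(t)-\phi,\xi')=\Omega(v(t),\xi)$ for all $t$. At $t_0$ we have $Q'(\tilde u)\xi'=0$ and $E'(\tilde u)\xi'=h'(v)\xi$. This proves (2). ∎

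It therefore suffices to prove instability for (2).

### The linear flow

By (F), the form $L(v,v)+\sum_i f_i(v)^2$ is coercive for some finitely many $f_i\in Y^*$. The functionals $\Omega(\cdot,\xi)$ are dense in $Y^*$, so we may take $f_i=\Omega(\cdot,\xi_i)$. From now on $Y$ carries the equivalent inner product
$$(v,w)=L(v,w)+\sum_if_i(v)f_i(w).$$
Write $\Omega(v,w)=(\Sigma v,w)$, where $\Sigma$ is bounded, skew-adjoint and injective. Then
$$\|v\|^2\le L(v,v)+C\|\Sigma v\|^2.\tag{3}$$

Put $Fv=\sum_if_i(v)\xi_i$. The form $L$ is represented by $I+\Sigma F$, so
$$A=\Sigma^{-1}+F,\qquad D(A)=\operatorname{Ran}\Sigma.$$
Thus $A$ is a finite-rank perturbation of a skew-adjoint operator with bounded inverse. It generates a group $U(t)$, which by Duhamel's formula is unitary plus compact. The identity $\Omega(Av,\cdot)=L(v,\cdot)$ shows that $A$ is skew for both $\Omega$ and $L$. Hence $U(t)$ preserves both forms.

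Apply the analytic Fredholm theorem on the connected set $\{\operatorname{Re}\lambda\ne0\}\cup\{|\lambda|<\|\Sigma\|^{-1}\}$. It shows that $0$ is at worst an isolated eigenvalue of $A$ of finite algebraic multiplicity. So
$$Y=Y_g\oplus Y_1,$$
where $A$ has a bounded inverse on $Y_1$. Since $Y_1\subset\operatorname{Ran}A^k$ for every $k$, this splitting is orthogonal for $\Omega$, and hence for $L$. In particular, $\Omega$ is nondegenerate on $Y_g$, and $\dim Y_g$ is even.

Put $R(v)=h'(v)-L(v,\cdot)$. Then $\|R(v)\|=o(\|v\|)$, and $\|R(v)\|=O(\|v\|^2)$ if $E\in C^3$. Solutions of (2) satisfy
$$\Omega(v(t),\xi)=\Omega(v(0),U(-t)\xi)+\int_0^tR(v(s))\,U(s-t)\xi\,ds.\tag{4}$$
To see this, differentiate $\Omega(v(s),U(s-t)\xi)$ in $s$ for $\xi\in D(A)$, and then use density.

We use **Pontryagin's theorem** [P] in the following form. Let a Hermitian form on a complex Hilbert space be given by a bounded invertible operator and have finite negative index $k\ge1$. Then every bounded operator that is self-adjoint for this form has a $k$-dimensional nonpositive invariant subspace on which its eigenvalues have nonnegative imaginary part.

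**Lemma 2.**

1. *If $n\le1$, then (K+) holds, and hence so does (K).*
2. *If $\sigma=0$ and (K) holds, there is an invariant splitting $Y_1=Y_-\oplus Y_+$, orthogonal for $L$ and $\Omega$. The space $Y_-$ is finite dimensional, $L$ is negative definite on $Y_-$, and $L$ is coercive on $Y_+$. Consequently $U(t)|_{Y_1}$ is bounded uniformly in $t\in\mathbb R$.*
3. *If $\sigma=0$ and (K+) holds, the spectra of $A|_{Y_-}$ and $A|_{Y_+}$ are disjoint.*

*Proof.* Let $A\zeta=i\mu\zeta$ with $\zeta\ne0$ and $\mu\in\mathbb R\setminus\{0\}$. For the bilinear extensions of the forms, $L(\zeta,\zeta)=i\mu\Omega(\zeta,\zeta)=0$. So $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ span an invariant plane $\Pi_\zeta$, on which $L$ has matrix $\frac12L(\zeta,\bar\zeta)I$.

If $L(\zeta,\bar\zeta)\le0$, then $\Pi_\zeta\oplus N$ is a nonpositive subspace of dimension $2+\dim N$. This forces $n\ge2$ and proves part 1.

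For part 2, let $Y_-\subset Y_1\cap D(A)$ be an invariant negative definite subspace of maximal dimension. Let $Y_+$ be its $L$-orthogonal complement in $Y_1$. It is invariant, and it is $\Omega$-orthogonal to $Y_-=AY_-$. The form $L$ is nondegenerate on $Y_+$, hence invertible by (F).

Suppose that $L$ is not coercive on $Y_+$. Pontryagin's theorem, applied to $iA^{-1}$, gives an eigenvector of $A$ in $Y_+^{\mathbb C}$ with $L(\zeta,\bar\zeta)\le0$ and with eigenvalue in the closed right half-plane. Since $\sigma=0$, this eigenvalue is some $i\mu\ne0$.

Its eigenspace splits $L$-orthogonally along $Y_-\oplus Y_+$. By (K), the Krein form is nondegenerate on the part in $Y_+^{\mathbb C}$. It is not positive definite there, so it has a negative vector $\zeta'$. Then $Y_-\oplus\Pi_{\zeta'}$ contradicts maximality. Boundedness of $U(t)|_{Y_1}$ follows because $U(t)$ preserves $L$.

For part 3, each eigenvalue of $A|_{Y_-}$ is isolated by (K+). The operator $A|_{Y_+}$ is skew-adjoint for the inner product $L$. If its spectrum contained that point, the point would have an eigenvector in $Y_+^{\mathbb C}$. This vector is positive, contrary to (K+). ∎

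## 4. Proof of Theorem A

Controlling a strong norm by a weak one along an unstable solution goes back to Guo and Strauss [GS]. Energy conservation is used for this purpose in [JLL]; see also [LW]. Here it gives control by $\|\Sigma v\|$, which is exactly the norm that (4) estimates.

Put $z=\Sigma v$. By (3) and conservation of $h$, while $v$ is small we have
$$\|v(t)\|\le C\big(\|z(t)\|+\|v(0)\|\big).\tag{5}$$
Put $\tilde U(t)=U(-t)^*$ and identify $Y^*$ with $Y$. Then (4) reads
$$z(t)=\tilde U(t)z(0)+\int_0^t\tilde U(t-s)R(v(s))\,ds.\tag{6}$$

The generator $\tilde A=-A^*$ has domain $\operatorname{Ran}\Sigma$, and $\tilde U(t)\Sigma=\Sigma U(t)$. Hence $\tilde A$ and $A$ have the same eigenvalues.

Since $\tilde U(1)$ is unitary plus compact, its spectrum outside the closed unit disc consists of isolated eigenvalues of finite algebraic multiplicity. Each corresponding spectral subspace is invariant under the group, so it contains an eigenvector of $\tilde A$. Therefore the spectral radius of $\tilde U(1)$ is at most $e^\sigma$, with equality if $\sigma>0$.

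Given $\epsilon>0$, work in a ball on which $\|R(v)\|\le\epsilon\|v\|$. For $\sigma<\gamma'<\gamma$ we have $\|\tilde U(t)\|\le Ce^{\gamma't}$ when $t\ge0$. For small $\epsilon$, part 2 follows from (5), (6) and Gronwall's inequality.

For part 1, let $P$ be the finite-rank spectral projection of $\tilde U(1)$ for the eigenvalues of modulus $e^\sigma$. There is $\sigma'\in(0,\sigma)$ with $\|\tilde U(t)(I-P)\|\le Ce^{\sigma't}$ for $t\ge0$. We may assume $\gamma>\sigma'$. Fix $\gamma'\in(\gamma,\sigma)$ and a Euclidean structure on $\operatorname{Ran}P$ with $\langle\tilde Ax,x\rangle\ge\gamma'|x|^2$.

Since $\operatorname{Ran}P\subset\operatorname{Ran}\Sigma$, we can take $v(0)=\delta v_*$ with $\Sigma v_*\in\operatorname{Ran}P$ and $|\Sigma v_*|=1$. Put
$$x=Pz,\qquad b(t)=\tfrac\delta2e^{\sigma't}+\epsilon\int_0^te^{\sigma'(t-s)}\|v(s)\|\,ds.$$
By (5) and (6), $\|v\|\le C(|x|+b)$, with $C$ independent of $\epsilon$. For small $\epsilon$, as long as $b\le|x|$,
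$$\tfrac d{dt}|x|\ge(\gamma'-C\epsilon)|x|\ge\gamma|x|,\qquad \dot b\le(\sigma'+C\epsilon)|x|\le\gamma|x|.$$
So the inequality $|x|-b\ge\delta/2$ persists, and $|x(t)|\ge\delta e^{\gamma t}$ until $v$ leaves the ball. Lemma 1 gives part 1.

The linear statement in part 3 is classical [GSS2, LZ]; here is a short proof. For real $\lambda$, the form $L-\lambda\Omega$ is represented by $I-\lambda\Sigma+\Sigma F$. Consider the continuous real function
$$f(\lambda)=\det\big(I+(I-\lambda\Sigma)^{-1}\Sigma F\big).$$
Since $\|(I-\lambda\Sigma)^{-1}\Sigma\|\le2/|\lambda|$ and $F$ has finite rank, $f(\lambda)\to1$ as $\lambda\to\infty$. If $N=0$, then $f(0)$ has sign $(-1)^n$. For odd $n$, therefore, $f$ has a positive zero, and this zero is an eigenvalue of $A$. ∎

## 5. Proof of Theorem B

With modes of negative energy, conservation of $h$ no longer controls the directions transverse to $N$. Instead we follow a solution that escapes fast enough for (4) to keep those directions small.

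### A robust escape lemma

**Lemma 3.** *Let $W$ be a cubic form on $\mathbb R^k$. Assume either*

*(a) $k=1$, $W(x)=x^3/3$ and $\ell\ge2$; or (b) $W\not\equiv0$ and $\ell=2$.*

*There are $\eta,M>0$ and $x_0^*,\dots,x_{\ell-1}^*\in\mathbb R^k$, with $|x_0^*|=1$, that have the following property. Let $\delta>0$, and let $x_0,\dots,x_{\ell-1}$ be $C^1$ on $[0,t_1]$ with $r=|x_0|>0$. Put $x_\ell=\nabla W(x_0)$. If*
$$x_j(0)=\delta^{1+j/\ell}x_j^*,\qquad|\dot x_j-x_{j+1}|\le\eta\, r^{1+(j+1)/\ell}\qquad(0\le j<\ell),\tag{7}$$
*then on $[0,t_1]$*
$$|x_j|\le Mr^{1+j/\ell},\qquad \dot r\ge M^{-1}r^{1+1/\ell}.\tag{8}$$

*Proof of (a).* Take every $x_j^*=1$. Work on the maximal initial interval on which $x_j\ge2\eta x_0^{1+j/\ell}$ for $1\le j\le\ell$. There $\frac12x_{j+1}\le\dot x_j\le2x_{j+1}$, and all of $x_0,\dots,x_\ell$ increase. For $1\le j<\ell$,
$$\tfrac d{dt}x_j^2\le4x_jx_{j+1}\le8\dot x_{j-1}x_{j+1}\le8\tfrac d{dt}(x_{j-1}x_{j+1}).$$
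Initially $x_j^2=x_{j-1}x_{j+1}$. Hence $x_j^2\le8x_{j-1}x_{j+1}$, which says that $\log x_j+\frac{j^2}2\log8$ is convex in $j$. Since $x_\ell=x_0^2$, we obtain
$$x_j\le M_0x_0^{1+j/\ell},\qquad M_0=8^{\ell^2}.$$

Suppose that $x_{j+1}\ge c\,x_0^{1+(j+1)/\ell}$ with $0<c\le1$. Then $dx_j/dx_0\ge\frac c{4M_0}x_0^{j/\ell}$, and integration gives $x_j\ge\frac c{8M_0}x_0^{1+j/\ell}$. Descending from $x_\ell=x_0^2$ gives
$$x_j\ge(8M_0)^{-\ell}x_0^{1+j/\ell}.$$
If $2\eta<(8M_0)^{-\ell}$, the interval is all of $[0,t_1]$, and (8) follows.

*Proof of (b).* We use variables of McGehee type [Mc]:
$$s=x_0/r,\quad y=x_1/r^{3/2},\quad\nu=y\cdot s,\quad b=y-\nu s,\quad\mathcal E=\tfrac12|y|^2-W(s).$$
Let $f(s)=\nabla W(s)-3W(s)s$ be the gradient of $W$ on the unit sphere. Let a prime denote $r^{-1/2}\,d/dt$. While $|\mathcal E|\le1$, the vector $y$ is bounded, and (7) gives
$$r'/r=\nu+O(\eta),\qquad s'=b+O(\eta),\qquad y'=\nabla W(s)-\tfrac32\nu y+O(\eta).$$
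Consequently
$$\mathcal E'=-3\nu\mathcal E+O(\eta),\qquad\nu'=\tfrac52|b|^2-3\mathcal E+O(\eta),\qquad(y\cdot f)'=|f|^2+O(|b|+\eta).$$

Since $W$ is odd and nonzero, its maximum $W_*$ on the sphere is positive. By Sard's theorem, choose $\nu_0>0$ such that $\nu_0^2/2$ is less than $W_*$ and is not a critical value of $W$ on the sphere. For small $\alpha>0$ put
$$\Lambda=\nu+\alpha\,y\cdot f,\qquad\mathcal R=\{\Lambda\ge\nu_0,\ |\mathcal E|\le\alpha^2\}.$$
On $\mathcal R$ we have $\nu\ge\nu_0/2$.

On the face $\Lambda=\nu_0$ we have $|b|^2+|f|^2\ge c>0$, uniformly for small $\alpha$. Otherwise compactness would give a point with $b=f=0$, $\mathcal E=0$ and $\nu=\nu_0$. This would be a critical point with $W(s)=\nu_0^2/2$. Hence on this face
$$\Lambda'\ge\tfrac52|b|^2+\alpha|f|^2-C\alpha|b|-3\alpha^2-C\eta\ge c\alpha-C\alpha^2-C\eta.$$
On the faces $|\mathcal E|=\alpha^2$ we have $|\mathcal E|'\le-\frac32\nu_0\alpha^2+C\eta$.

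Fix $\alpha$ small, and then $\eta$ small. The curve cannot leave $\mathcal R$, and (8) holds there. Finally, take $x_0^*$ to be a maximizer of $W$ on the sphere, and $x_1^*=\sqrt{2W_*}\,x_0^*$. This point is interior to $\mathcal R$. ∎

### Coordinates

By Theorem A we may assume $\sigma=0$. We construct a finite-dimensional invariant subspace $Y_0$ on which $\Omega$ is nondegenerate, such that $U(t)$ is uniformly bounded on its $\Omega$-complement $Y_*$. The splitting $Y=Y_0\oplus Y_*$ is then also $L$-orthogonal.

*Case (a).* Take $Y_0=Y_g$, so that $Y_*=Y_1$ and Lemma 2 applies. Choose a Jordan basis with $e_0=\psi$ and $Ae_j=e_{j-1}$. Write
$$v=\sum_{j<\ell}x_je_j+w,\qquad w\in Y_*.$$
For $j\le\ell-2$ we have $\Omega(e_j,\psi)=L(e_{j+1},\psi)=0$. Therefore $\Omega(e_{\ell-1},\psi)\ne0$, and $x_{\ell-1}=\Omega(v,\psi)/\Omega(e_{\ell-1},\psi)$. Multiply the whole basis by a constant so that $\Gamma(\psi)=2\Omega(e_{\ell-1},\psi)$. Put $W(x)=x^3/3$.

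*Case (b).* Choose $\kappa=\pm1$ with $\kappa L\ge0$ on $Y_g$. Then $\kappa L$ is positive definite on $Y_g/N$. The operator induced there by $A$ is skew and nilpotent, hence zero. So $AY_g\subset N$. Also, $AY_g$ is the $\Omega$-complement of $N$ in $Y_g$. Thus
$$AY_g=\{\psi'\in N:\Omega(\psi',N)=0\}.$$

Choose a basis $e_1,\dots,e_k$ of a complement of $N$ in $Y_g$ with $L(e_i,e_j)=\kappa\delta_{ij}$, and put $\psi_i=Ae_i$. Then $\Omega(\psi_i,e_j)=\kappa\delta_{ij}$ and $\Omega(\psi_i,\psi_j)=0$. Let $Y_0=\operatorname{span}\{\psi_i,e_i\}$.

The operator $A$ maps $Y_g\cap Y_*$ into $Y_0\cap Y_*=0$. Together with Lemma 2, this shows that $U(t)$ is uniformly bounded on $Y_*$. Write
$$v=\sum_i(x_{0,i}\psi_i+x_{1,i}e_i)+w,\qquad w\in Y_*.$$
Then $x_{1,i}=-\kappa\Omega(v,\psi_i)$. Put $W(x_0)=-\frac\kappa6\Gamma(\sum_ix_{0,i}\psi_i)$. By (1), $W\not\equiv0$.

In both cases write $v=v_N+\hat v+w$. Here $v_N\in N$ is the part with coordinate $x_0$, and $\hat v$ is the remaining part in $Y_0$. Every coordinate has the form $\Omega(v,\xi)$ with $\xi\in Y_0$. Moreover, $h'(v)\xi=\frac12h'''(0)(v,v,\xi)+o(\|v\|^2)$ for $\xi\in N$. Thus (2) gives
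$$\begin{aligned}\dot x_j&=x_{j+1}+O(\|v\|^2)\qquad(j\le\ell-2),\\ \dot x_{\ell-1}&=\nabla W(x_0)+O(\|v\|\,\|v-v_N\|)+o(\|v\|^2).\end{aligned}\tag{9}$$

### The bootstrap

Take $x_j(0)=\delta^{1+j/\ell}x_j^*$ and $w(0)=0$. Put $r=|x_0|$. Consider the maximal initial interval on which
$$0<r\le r_1,\qquad\|v-v_N\|\le\tau r.\tag{10}$$
Fix $\tau$ small and then $r_1$ small, independently of $\delta$. Then (9) implies (7); for $j\le\ell-2$ this uses $1+(j+1)/\ell<2$. Hence (8) holds. In particular, $r\ge\delta$ and $\|\hat v\|\le Cr^{1+1/\ell}$.

Apply (4) with $\xi\in Y_*$. The initial term vanishes, and $U$ is bounded on $Y_*$. Since also $\Omega(w,Y_0)=0$, we get
$$\|\Sigma w(t)\|\le C\int_0^tr^2\,ds\le C\int_0^tr^{1-1/\ell}\,\dot r\,ds\le Cr^{2-1/\ell}\le Cr^{1+1/\ell}.$$
Conservation of energy gives
$$L(w,w)=2h(v(0))-L(\hat v,\hat v)+O(r^3)\le Cr^{2+2/\ell}.$$
Here we used $|h(v(0))|\le C(\delta^{2+2/\ell}+\delta^3)$ and $\ell\ge2$.

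By (3), $\|w\|\le Cr^{1+1/\ell}$. So $\|v-v_N\|\le Cr_1^{1/\ell}r\le\tau r/2$ once $r_1$ is small. This strictly improves (10).

Therefore (8) holds until $r=r_1$, which happens before time $\ell M\delta^{-1/\ell}$. Lemma 1 completes the proof. ∎

## 6. Proof of Theorem C

### Part 1

By Theorem A we may assume $\sigma=0$. Changing the signs of $\psi$ and $e$ if necessary, we may assume that $W:=-\kappa V$ satisfies $W'\ge0$ on $[0,q_0]$.

We need Glaeser's inequality,
$$W''(q)^2\le CW'(q)\qquad(0\le q\le q_0/2).\tag{11}$$
To prove it, take $C_1>\sup|W'''|$ and $s=-W''(q)/C_1$. Since $W''(0)=0$, we have $|s|\le q$. Hence $0\le W'(q+s)\le W'(q)-W''(q)^2/(2C_1)$.

**The slow variables.** Write $v=g(q)+z$, with $q=\kappa\Omega(v,e)$ and $z\in Z$. Put
$$L_q=h''(g(q)),\qquad p=\kappa\Omega(g'(q),z).$$
The definition of $g$, and its derivative in $q$, give
$$h'(g(q))\xi=\kappa V'(q)\,\Omega(\xi,e),\qquad L_q(g'(q),\xi)=\kappa V''(q)\,\Omega(\xi,e).\tag{12}$$
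By (2), $\dot q=\kappa L_q(z,e)+O(\|z\|^2)$. Since $L(z,e)=\Omega(\psi,z)$, it follows that
$$\dot q=p+O\big((|q|+\|z\|)\|z\|\big).\tag{13}$$
In particular, $\dot q=O(\|z\|)$. For any $C^1$ curve $\xi(q)$ in $Y$, equation (2) now gives
$$\tfrac d{dt}\Omega(z,\xi(q))=\kappa V'\,\Omega(\xi,e)+L_q(z,\xi)-\dot q\,\Omega(g',\xi)+O(\|z\|^2).\tag{14}$$
Take $\xi=g'$. Both middle terms vanish, and $\kappa\Omega(g',e)=1$. Therefore
$$\dot p=W'(q)+O(\|z\|^2).\tag{15}$$

**The negative modes.** Let the bounded operator $\mathsf L_q$ represent $L_q$, and put $A_q=\Sigma^{-1}\mathsf L_q$. Take a contour, symmetric under conjugation, that separates the spectrum of $A|_{Y_-}$ from the rest of the spectrum of $A$. Lemma 2 makes this possible.

On the contour, $(\lambda-A)\Sigma=(\lambda-F)\Sigma-I$ is invertible. For bounded operators, $ab-I$ is invertible exactly when $ba-I$ is. So $\lambda\Sigma-\mathsf L_0=\Sigma(\lambda-F)-I$ is invertible too. For small $q$, the resolvent
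$$(\lambda-A_q)^{-1}=(\lambda\Sigma-\mathsf L_q)^{-1}\Sigma$$
therefore exists on the contour and is $C^1$ in $q$.

The Riesz projections continue $Y_-$ to a $C^1$ family of $A_q$-invariant subspaces on which $L_q$ is negative definite. Choose a $C^1$ basis $\zeta_i(q)$ with $L_q(\zeta_i,\zeta_j)=-\delta_{ij}$, and write $A_q\zeta_i=\sum_jb_{ij}\zeta_j$. Then
$$L_q(\xi,\zeta_i)=-\sum_jb_{ij}\,\Omega(\xi,\zeta_j)\qquad(\xi\in Y).\tag{16}$$
Taking $\xi=\zeta_k$ shows that the matrix $b$ is skew and has a uniformly bounded inverse. Taking $\xi=g'$ and using (12) gives $\Omega(g',\zeta_j)=O(|W''|)$.

Put $y_i=\Omega(z,\zeta_i(q))$. By (14) and (16),
$$\dot y=-by+O\big(W'+|W''|\,\|z\|+\|z\|^2\big).$$
Skewness of $b$ and (11) give, almost everywhere,
$$\tfrac d{dt}|y|\le C(W'+\|z\|^2).\tag{17}$$
If $Y_-=0$, simply set $y=0$.

**The bootstrap.** We have $Z=\mathbb Re\oplus Y_-\oplus Y_+$. At $q=0$, the variables $(p,y)$ are coordinates on the first two summands and vanish on $Y_+$. Hence, for small $q$,
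$$c\|z\|^2\le L_q(z,z)+C(p^2+|y|^2).$$

Take $v(0)=\delta e$. Initially $q=0$, $p=\delta$ and $y=0$, and $h=O(\delta^2)$. Put $\rho(q)=(\delta^2+W(q))^{1/2}$, a nondecreasing function. Since $h=V(q)+\frac12L_q(z,z)+O(\|z\|^3)$ is conserved,
$$\|z\|^2\le C(\rho^2+p^2+|y|^2).\tag{18}$$

Consider the maximal initial interval on which
$$0\le q\le q_1,\qquad p\ge\rho/2,\qquad\|z\|\le M\rho.\tag{19}$$
The large constant $M$ is fixed below. The numbers $q_1$ and $\delta$ are small depending on $M$, and the constants $C$ do not depend on $M$.

By (13), $p/2\le\dot q\le2p$, so we may use $q$ as the independent variable. Integrate $d(p^2)/dq=2p\dot p/\dot q$, using (15) and the monotonicity of $\rho$:
$$\delta^2+W-CM^2q\rho^2\le p^2\le\delta^2+4W+CM^2q\rho^2.$$
For small $q_1$ this gives $\rho^2/2\le p^2\le5\rho^2$. Next, (17) gives
$$\frac{d|y|}{dq}\le C\Big(\frac{W'}\rho+M^2\rho\Big)=C(2\rho'+M^2\rho).$$
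Hence $|y|\le C\rho$ if $M^2q_1\le1$.

Now (18) gives $\|z\|\le C_0\rho$, with $C_0$ independent of $M$. Choose $M=2\max(C_0,\|e\|)$. The last two inequalities in (19) are then strictly improved. Thus $\dot q\ge\delta/4$ until $q=q_1$. Since $q_1$ does not depend on $\delta$, the bound state is unstable.

### Parts 2 and 3

Let $n=0$. Since $\dim Y_g$ is even, there is $e$ with $Ae=\psi$. We have $L(e,e)>0$ because $e\notin N$. If $Ae_2=e$ for some $e_2$, then
$$L(e,e)=\Omega(\psi,e)=-L(e_2,\psi)=0,$$
a contradiction. So $\dim Y_g=2$ and $\kappa=1$. Lemma 2 gives (K+).

Stability follows from Dirichlet's classical argument. The form $L$ is coercive on $Z$, so $h(g(q)+z)\ge V(q)+c_0\|z\|^2$ near $0$. Given a small $\varepsilon$, choose $-\varepsilon<q_-<0<q_+<\varepsilon$ with $V(q_\pm)>0$ and $|V|\le c_0\varepsilon^2/2$ on $[q_-,q_+]$. Then $h$ has a positive lower bound on the boundary of
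$$\{g(q)+z:\ q_-<q<q_+,\ \|z\|<\varepsilon\}.$$
Also, $E(\Phi(v,c))-E(\Phi(v,0))=O(|c|)$ uniformly. By Lemma 1 and the conservation laws, solutions starting close enough to $\phi$ cannot reach this boundary. This proves part 2.

For part 3, small critical points of $h$ correspond to those of $V$. Moreover, $0$ is a strict local minimum of $h$ exactly when it is one of $V$. Under either hypothesis, $V'$ vanishes identically near $0$ or has a constant nonzero sign on each side. If $qV'>0$ on both sides, then $0$ is a strict minimum and part 2 applies. Otherwise it is not a strict minimum, and part 1 applies. ∎

## 7. Proof of Corollary D

Write $\phi'=\partial_\omega\phi_\omega|_{\omega_0}$. We have $d'(\omega)=-Q(\phi_\omega)$, $S''(\phi)\phi'=Q'(\phi)\ne0$ and $Q'(\phi)\phi'=-d''(\omega_0)=0$. It follows that $N$ is spanned by the $Y$-component $\psi$ of $\phi'$.

On $\operatorname{span}\{\psi,\chi\}$ the form $S''(\phi)$ has signature $(1,1)$. The $S''(\phi)$-orthogonal complement of this plane in $Y\oplus\mathbb R\chi$ is a complement of $\psi$ in $Y$. So $S''(\phi)$ has Morse index $n+1$.

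Repeat the construction of $V$ for the function $E(\Phi(v,c))-E(\phi)$, with $c$ as a parameter. This gives a $C^2$ function $\mathcal V(q,c)$ with $\mathcal V(q,0)=V(q)$. By Lemma 1, $\phi_\omega$ corresponds to a point $(q_\omega,c_\omega)$ that depends continuously on $\omega$, with
$$q_\omega=O(\omega-\omega_0),\qquad c_\omega=d'(\omega_0)-d'(\omega)=o(\omega-\omega_0).$$
The equation $E'=\omega Q'$ gives $\mathcal V_q(q_\omega,c_\omega)=0$ and $\mathcal V_c(q_\omega,c_\omega)=\omega$.

Put $\beta=\mathcal V_{qc}(0,0)$. The second identity gives $\beta q_\omega=(1+o(1))(\omega-\omega_0)$, so $\beta\ne0$. The first gives $V'(q_\omega)=-(\beta+o(1))c_\omega$. Hence
$$q_\omega V'(q_\omega)=(1+o(1))D(\omega).$$

If $d'''(\omega_0)\ne0$, then $\Gamma(\psi)=V'''(0)\ne0$, and Theorem B(a) applies. Part 2 follows from Theorem C, because $q_\omega$ maps each one-sided neighbourhood of $\omega_0$ onto a one-sided neighbourhood of $0$. ∎

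## 8. Two examples

**Spectrally stable but unstable states of arbitrarily large index and nullity.** On the sphere $S^2$ consider
$$u_t=i(\Delta^2u+\beta\Delta u-|u|^2u),\qquad E(u)=\int\tfrac12|\Delta u|^2-\tfrac\beta2|\nabla u|^2-\tfrac14|u|^4.$$
This equation is locally well posed in the algebra $X=H^2(S^2)$. It fits Ohta's setting with $J=i$.

Put $\mathcal P=\Delta^2+\beta\Delta$. On spherical harmonics of degree $j$ it has eigenvalue $p_j=j(j+1)\big(j(j+1)-\beta\big)$. Fix an even $k\ge2$ and take $k(k-1)<\beta<k(k+1)$. Let $\phi$ be the constant $a=\sqrt{p_k/2}$, so that $\omega=-a^2$.

The space $Y$ consists of the functions of mean zero, and
$$L(v,v)=\langle(\mathcal P-p_k)\operatorname{Re}v,\operatorname{Re}v\rangle+\langle\mathcal P\operatorname{Im}v,\operatorname{Im}v\rangle.$$
The harmonics of each degree form an invariant subspace.

* In degrees $1\le j<k$, the form $L$ is negative definite.
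* In degrees $j>k$, it is positive definite, and it is coercive on their sum.
* Degree $k$ is $Y_g$, and $L\ge0$ there.

Thus $\sigma=0$ and $n=2(k^2-1)$. Each eigenspace for a nonzero eigenvalue is an $L$-orthogonal sum of definite subspaces, so (K) holds.

The kernel $N$ consists of the real harmonics of degree $k$. It has dimension $2k+1$, and $\Omega(N,N)=0$. Finally, $\Gamma(\psi)=-6a\int\psi^3$. This is nonzero for the zonal harmonic, by the classical fact that the Legendre polynomial satisfies $\int_{-1}^1P_k^3>0$ for even $k$. Theorem B(b) shows that $\phi$ is unstable.

**The condition $\Omega(\psi,N)=0$ cannot be dropped.** Take $m=0$ and $X=\mathbb R^4$ with the standard symplectic form. Let
$$E=q_1I_2+I_1^2,\qquad I_j=q_j^2+p_j^2.$$
Then $L=0$, so (K) and (b) hold, and $\Gamma\not\equiv0$ on $N=X$. However, $I_2$ and $E$ are conserved, and $I_1^2\le|E|+I_2\sqrt{I_1}$. The origin is therefore stable.
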